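\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\def\endpf{\hfill$\blacksquare$\bigskip}

\begin{document}
\title{The $1$-chromatic number of surfaces of large genus via decompositions of dense graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is {\em $1$-embedded} in a surface $S$ if it is drawn in $S$ with at most one crossing on each edge.
The {\em $1$-chromatic number} of $S$ is the largest chromatic number of such a graph. In 1981 Ringel gave an
upper bound of Heawood type for this parameter. We determine the $1$-chromatic number of all but finitely many
surfaces, orientable and nonorientable. It equals Ringel's bound except for an explicit set of genera of density
$1/12$, where it is smaller by one. We also determine, for every large $n$, the surfaces in which $K_n$ can be
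$1$-embedded.
\end{abstract}

\section{Introduction}
Throughout, graphs are finite and simple, and surfaces are closed and connected. Our reference for embeddings is
\cite{MoTh}. The {\em Euler genus} of the sphere with $g$ handles is $2g$, and that of the sphere with $g$
crosscaps is $g$. A {\em $1$-embedding} of a graph in a surface $S$ is a drawing in which every edge is a simple
arc that is crossed at most once. The {\em $1$-chromatic number} $\chi_1(S)$ is the maximum chromatic number of a
graph that has a $1$-embedding in $S$. A graph with $n\ge 3$ vertices that is $1$-embedded in a surface of Euler
genus $h$ has at most $4(n-2+h)$ edges. Accordingly, put
$$
s(n,h)=4(n-2+h)-{n\choose 2}, \qquad R(h)=\left\lfloor \frac{9+\sqrt{32h+17}}{2}\right\rfloor .
$$
For $h\ge 1$, $R(h)$ is the largest $n$ with $s(n,h)\ge 0$.

Ringel \cite{Ri65} introduced $\chi_1$ for the sphere and conjectured that its value there is $6$. This was proved
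by Borodin (see \cite{Bo}). For every other surface, Ringel \cite{Ri81} proved that $\chi_1(S)\le R(h)$, and he
showed that equality holds for the torus and the Klein bottle. His bound is the counterpart of Heawood's bound for
ordinary embeddings, whose sharpness is the subject of the Map Color Theorem \cite{Ri74}. It is not always attained:
Schumacher \cite{Sc} showed that the projective plane has $\chi_1=7$, while $R(1)=8$. The strongest general results
we know of are due to Korzhik. He proved that $\chi_1(S)\ge R(h)-34$ \cite{Ko94}, improved this to $R(h)-10$
\cite{Ko97}, and found an infinite series of surfaces for which $\chi_1$ is known exactly \cite{Ko98}. For
nonorientable surfaces of large genus he showed in \cite{Ko12} that $\chi_1(S)$ is $R(h)$ or $R(h)-1$, and that each
value occurs for a positive proportion of the genera. The general question, which appears in Chapter 3 of the
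collection of Jensen and Toft \cite{JeTo}, has to our knowledge remained open in both orientability classes.

{\bf Problem (Ringel):}\, Determine $\chi_1(S)$ for every surface $S$.

We solve this problem for all but finitely many surfaces.
\begin{theo}
\label{t1}
There exists $h_0$ with the following property. Let $S$ be a surface, orientable or not, of Euler genus $h\ge h_0$,
and let $R=R(h)$. If $s(R,h)=1$, or if $R$ is even and $s(R,h)<R/6$, then $\chi_1(S)=R-1$. In all other cases
$\chi_1(S)=R$.
\end{theo}
Theorem \ref{t1} rests on the following analogue of the genus formula for complete graphs.
\begin{theo}
\label{t2}
There exists $n_0$ with the following property. Let $n\ge n_0$, let $S$ be a surface of Euler genus $h$, and let
$s=s(n,h)$. If $n$ is odd, then $K_n$ has a $1$-embedding in $S$ if and only if $s=0$ or $s\ge 2$. If $n$ is even,
then $K_n$ has a $1$-embedding in $S$ if and only if $s\ge n/6$.
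\end{theo}

To deduce Theorem \ref{t1}, note that $s(R-1,h)=s(R,h)+R-5\ge R-5$. Hence $K_{R-1}$ has a $1$-embedding in $S$, and
so does $K_R$ outside the two exceptional cases. In the exceptional cases $K_R$ has no $1$-embedding and
$s(R,h)<R/6$. Suppose that $\chi_1(S)=R$ in such a case. Then some $R$-critical graph with $n\ge R+1$ vertices is
$1$-embedded in $S$. Its minimum degree is at least $R-1$, so $n(R-1)/2\le 4(n-2+h)$. This gives
$4(h-2)\ge (R+1)(R-9)/2$, that is, $s(R,h)\ge (R-9)/2$, a contradiction for large $R$. Together with Ringel's bound,
this proves Theorem \ref{t1}.

The earlier lower bounds come from explicit constructions. Ours follows the plan that Yuster \cite{Yu} used for
fractional clique decompositions. He splits a dense graph into large blocks, each carrying a ready-made solution that
survives the loss of an edge. He then covers the remaining edges greedily, with edges borrowed from elsewhere, while
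keeping the load on every vertex small. Our blocks are $1$-embedded surfaces with holes. Yuster's theorem is also
what allows us to split a graph into such blocks. Glock, K\"uhn, Lo, Montgomery and Osthus \cite{GKLMO}, using
\cite{Yu2}, proved that the minimum degree threshold for decomposing into a fixed $k$-chromatic graph is at most
the larger of $1-1/(k+1)$ and the threshold for fractional $K_k$-decompositions. By \cite{Yu} the latter is at most
$1-1/(9k^{10})$. The case $k=4$ gives the following.
\begin{theo}[\cite{GKLMO,Yu,Yu2}]
\label{t3}
Let $F$ be a fixed $4$-chromatic graph whose degrees have greatest common divisor $1$, and let $N$ be sufficiently
large. If a graph has $N$ vertices and minimum degree at least $(1-10^{-7})N$, and its number of edges is divisible
by $e(F)$, then its edges can be partitioned into copies of $F$.
\end{theo}

Two further ideas are borrowed. Archdeacon and Grable \cite{ArGr}, R\"odl and Thomas \cite{RoTh}, and Jing and
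Mohar \cite{JiMo} obtain embeddings of nearly minimum genus from packings of short directed cycles that never close
up around a vertex. Barber, K\"uhn, Lo and Osthus \cite{BKLO} turn approximate decompositions into exact ones by
iterative absorption (see also \cite{Min}). Our task is to carry out the absorption so that the faces at each vertex
close up exactly once. The main tools for this are Lemmas \ref{l31} and \ref{l34}.

Section 2 reduces Theorem \ref{t2} to a theorem on $1$-embeddings with prescribed faces, which is proved in
Section 3. Section 4 contains some remarks.

\section{Proof of Theorem \ref{t2}}
The conditions of Theorem \ref{t2} are necessary by the next lemma. Obstructions to Ringel's bound are not new
(see \cite{Sc,Ko12}), but we include a proof of the precise form that we need.
\begin{lemma}
\label{l21}
Let $G$ be a connected graph with $n$ vertices, $e$ edges and minimum degree at least $3$, $1$-embedded in a surface
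of Euler genus $h$. Then $s=4(n-2+h)-e$ is nonnegative. If all degrees of $G$ are odd then $s\ge n/6$, and if all
degrees are even then $s\ne 1$.
\end{lemma}
{\bf Proof:}\,
We may assume that no two edges with a common end cross, since exchanging their initial parts removes such a
crossing. Turn each of the $k$ crossings into a vertex of degree $4$. The result is a connected simple graph $P$
with $n+k$ vertices and $e+2k$ edges, in which no two crossings are adjacent. If $P$ has $\phi$ facial walks, then
$(n+k)-(e+2k)+\phi=2-h'$ for some integer $h'\le h$.

Say that a facial walk has {\em type} $(y,x)$ if it has $y$ corners at vertices of $G$ and $x$ corners at crossings,
and let its {\em cost} be $\frac32y+x-4$. Summing over all walks gives $\sum y=2e$ and $\sum x=4k$. Therefore
$$
s=4(h-h')+3e+4k-4\phi=4(h-h')+(\mbox{total cost}).
$$
Every type has $x\le y$ and $x+y\ge 3$. The types $(2,1)$, $(3,0)$ and $(2,2)$ cost $0$, $1/2$ and $1$, and all
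other types cost at least $3/2$. Every type other than $(2,1)$ costs at least $y/6$. In particular $s\ge 0$.

Call a corner at a vertex of $G$ {\em plain} if its two edges are both crossed or both uncrossed. The number of plain
corners at $v$ has the parity of the degree of $v$, and walks of type $(2,1)$ have no plain corner. If all degrees
are odd, every vertex thus lies on a walk of another type, and the total cost is at least $n/6$.

Suppose that all degrees are even and $s=1$. The total cost is then $1$. So the walks not of type $(2,1)$ are either
two of type $(3,0)$ or one of type $(2,2)$, and all their corners at vertices of $G$ are plain. In the first case
the two triangles must have the same vertices, and these vertices have degree $2$. In the second case the two
vertices of $G$ on the walk must coincide. As $P$ is simple, the walk then turns back at a crossing, which therefore
has degree $1$. Both conclusions are false. \endpf

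Sufficiency will follow from a more general statement.
\begin{theo}
\label{t22}
Let $n$ be sufficiently large, and let $G$ be a graph with $n$ vertices, $e$ edges and minimum degree at least
$n-4$. Let ${\cal C}$ be a family of $c$ edge-disjoint cycles of $G$, of total length $\lambda$, with at most four
of them through any vertex. Suppose that
\begin{enumerate}
\item[(i)] the degree of each vertex has the same parity as the number of cycles of ${\cal C}$ through it;
\item[(ii)] $q=(2e-\lambda)/8$ is an integer, and $n-q-\lambda/2+c$ is even.
\end{enumerate}
Then $G$ has a $1$-embedding in the orientable surface of Euler characteristic $n-q-\lambda/2+c$ in which every
cycle of ${\cal C}$ is uncrossed and bounds a face that is a disc.
\end{theo}

\noindent
{\bf Proof of sufficiency in Theorem \ref{t2}:}\,
Adding a handle or a crosscap preserves a $1$-embedding. So we may assume that $h$ is the least value that satisfies
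the condition in the given orientability class. Then $s\le 9$ if $n$ is odd, and $s<n/6+8$ if $n$ is even.

We first choose $2s$ edge-disjoint triangles of $K_n$ such that the number of triangles at each vertex is at most
$3$ and is congruent to $n-1$ modulo $2$. If $n$ is odd and $s=0$, we take none. If $n$ is odd and $s\ge 2$, take a
cubic graph on $2s$ vertices, regard its edges as vertices of $K_n$, and take the triples of edges with a common
end. If $n$ is even, write $6s-n=2r$, where $0\le r<24$. Take $r$ disjoint copies of the graph formed by three
triangles with one common vertex, and partition the other $n-7r=6s-9r$ vertices into $2s-3r$ triangles.

Let $j=0$ if $S$ is orientable. Otherwise let $j\in\{1,2\}$ satisfy $j\equiv h \pmod 2$. On the vertex set
$\mathbb{Z}_6$, the quadrilaterals $(i,i+1,i+4,i+3)$, $i=0,1,2$, form a M\"obius band bounded by the hexagon
$(0,1,\ldots,5)$. Adding their diagonals gives a $1$-embedding of $K_6$ in this band. Choose $j$ disjoint copies of
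$K_6$ in $K_n$ that share no edge with our triangles, and delete from each the nine edges outside its hexagon.

Let $G$ be the resulting graph, and let ${\cal C}$ consist of the triangles and the hexagons. Condition (i) holds.
Since $e={n\choose 2}-9j$, $\lambda=6s+6j$ and $c=2s+j$, we have
$$
q=n-2+h-s-3j, \qquad n-q-\lambda/2+c=2-h+j.
$$
So (ii) holds as well. Apply Theorem \ref{t22}, and replace each hexagonal face by the M\"obius band described
above. This $1$-embeds $K_n$ in a surface of Euler characteristic $2-h$, which is orientable exactly when $j=0$.
That surface is $S$. \endpf

\section{Proof of Theorem \ref{t22}}
Fix $G$ and ${\cal C}$, and direct each cycle of ${\cal C}$ arbitrarily. Put $\mu=10^{-8}$. All constants implicit in
the $O(\cdot)$ notation are absolute.

A {\em quad} is a directed $4$-cycle $(v_1,v_2,v_3,v_4)$ on distinct vertices. It {\em uses} its four arcs and its
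two {\em diagonals} $v_1v_3$ and $v_2v_4$. A cycle of ${\cal C}$ uses only its arcs. Quads and cycles of ${\cal C}$
are called {\em faces}. A {\em system} is a family of faces in which no arc and no diagonal is used twice, and no
pair of vertices carries both a used arc and a used diagonal. We start with the system ${\cal C}$ and add quads on
edges of $G$.

A pair of vertices is {\em fresh} if it is an edge of $G$ that is not used in any way, and {\em touched} otherwise.
It is {\em half-used} if exactly one of its two arcs is used, and the other arc is then called {\em open}. A pair
that is neither fresh nor half-used is {\em finished}. In particular, the non-edges of $G$ are finished. Note that two
opposite arcs are never both open.

The {\em link} of $v$ is the digraph that has an arc from $y$ to $x$ for every face containing $x\to v\to y$. It is
a disjoint union of directed paths and cycles. A path of the link starts at $x$ exactly when $x\to v$ is open, and a
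path ends at $y$ exactly when $v\to y$ is open. Thus the number $b(v)$ of paths in the link is both the number of
open arcs entering $v$ and the number of open arcs leaving $v$. Adding a quad creates no cycle in the link of $v$ if
one of its two arcs at $v$ lies on a fresh pair. Our goal is a system in which all pairs are finished and every link
is a single cycle.

Let $f(v)$ be the number of fresh pairs at $v$. For the system ${\cal C}$, the number $b(v)+f(v)$ is the degree of
$v$ minus the number of cycles through $v$, and these numbers sum to $8q$. A quad lowers $b+f$ by $2$ at each of
its vertices. So at all times
\begin{equation}
\label{e1}
b(v)+f(v)\equiv 0 \pmod 2 \quad\mbox{for all } v, \qquad \sum_v\,(b(v)+f(v))\equiv 0 \pmod 8 .
\end{equation}

We add quads by means of {\em moves}. A move involves some given {\em old} vertices and at most four further {\em
new} vertices. Every pair that joins a new vertex to another vertex of the move must be fresh beforehand. Within
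each stage of the construction we always take, among the available candidates, one that has been new least often.
If $M$ such choices are made, each from at least $Q$ candidates, then no vertex is chosen more than $1+M/Q$ times.
The two main moves are as follows.

\medskip
\noindent
{\em Join.} Given open arcs $x\to v\to y$, take new vertices $p,z,p'$ and add the quads $(v,y,p,z)$ and
$(v,z,p',x)$. The two open arcs are replaced by the open path $x\to p'\to z\to p\to y$. In the link of $v$, the path
ending at $y$ is connected through $z$ to the path starting at $x$. One path is lengthened in each of the links of
$x$ and $y$, and each new vertex gains one path. We call $v$ the {\em center} of the join.

\medskip
\noindent
{\em Contraction.} Call a path $x_0\to x_1\to x_2\to x_3$ of open arcs {\em admissible} if its vertices are distinct
and, for $i=1,2$, the vertices $x_{i-1}$ and $x_{i+1}$ lie on different paths of the link of $x_i$. Given four
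vertex-disjoint admissible paths, take four new vertices and view them as a tetrahedron with coherently oriented
triangles. Choose a base vertex in each triangle, with different triangles receiving different base vertices, and
match the triangles with the four paths. If the triangle $(y_0,y_1,y_2)$ with base $y_0$ is matched with
$x_0\to x_1\to x_2\to x_3$, put $y_3=y_0$ and add the quads
$$
(x_{i-1},x_i,y_i,y_{i-1}), \qquad i=1,2,3.
$$
The twelve quads use each arc of the tetrahedron once. They use $x_iy_i$ for arcs and $x_iy_{i\pm1}$ for diagonals,
and these pairs are distinct. Each admissible path is replaced by the open path $x_0\to y_0\to x_3$, so the number
of open arcs drops by $4$. Two different paths are connected in each of the links of $x_1$ and $x_2$, and one path is
lengthened in each of the links of $x_0$ and $x_3$. A new vertex gains its triangular link in the tetrahedron, with
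two edges subdivided and the third cut open. This is a single path. Hence no link gains a cycle.

\medskip
Our first lemma says that a sparse set of open arcs can be made much sparser at little cost.
\begin{lemma}
\label{l31}
Let $\alpha>0$ be sufficiently small, and let $N$ be sufficiently large in terms of $\alpha$. Let $U\subset W$ with
$|W|=N$ and $|U|\le\mu N$. Suppose that all unfinished pairs lie inside $W$, and that each $v\in W$ lies in at most
$\mu N$ touched pairs inside $W$ and has $b(v)\le\alpha N$. Then we can add quads so that $b(v)\le\alpha^{3/2}N$ for
all $v$. In doing so we create no cycle in any link, and we touch at most $\alpha^{1/3}N$ fresh pairs at each vertex
and none inside $U$.
\end{lemma}
{\bf Proof:}\,
All new vertices are taken from $W\setminus U$. As long as no vertex lies in more than $2\mu N$ touched pairs inside
$W$, there are at least $N/2$ candidates for each new vertex, even if $N/4$ further vertices are excluded. The
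estimates below show that this remains the case throughout.

In the first stage, call a vertex {\em busy} once it has been old in at least $\alpha^{2/5}N$ moves. Perform
contractions without busy old vertices for as long as possible. There are at most $\alpha N^2$ moves, so each vertex
is new $O(\alpha N)$ times and $O(\alpha^{3/5}N)$ vertices become busy. Since $b(v)$ grows only when $v$ is new, we
always have $b(v)\le D$ for some $D=O(\alpha N)$. At each vertex, $O(\alpha^{2/5}N)$ fresh pairs are touched.

When the stage ends, there is a set $B$ that meets every admissible path and consists of the busy vertices and at
most $12$ others. Let $B^-$ be the set of vertices outside $B$ that receive at most two open arcs from outside $B$.
Define $B^+$ in the same way for outgoing arcs. Suppose that $x_1\to x_2$ is open, with $x_1\notin B\cup B^-$ and
$x_2\notin B\cup B^+$. We can choose an open arc $x_0\to x_1$ with $x_0\notin B$, avoiding the one choice that the
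link of $x_1$ forbids. We can then choose an open arc $x_2\to x_3$ with $x_3\notin B\cup\{x_0\}$, avoiding the one
choice that the link of $x_2$ forbids. This is an admissible path that misses $B$, which is impossible.

Hence every open arc meets $B$, leaves a vertex of $B^-$, or enters a vertex of $B^+$. At most $2D|B|$ open arcs meet
$B$. The number of open arcs with tail in $B^-$ equals the number with head in $B^-$, which is at most $2N+D|B|$.
The same bound holds for $B^+$. So the number of open arcs is now at most
$$
4D|B|+4N=O(\alpha^{8/5}N^2).
$$

For the second stage, let $H$ be the set of vertices with $b(v)>\alpha^{3/2}N/2$. Then
$|H|=O(\alpha^{1/10}N)\le N/4$. For each $v\in H$ in turn, join different paths of its link until only one is left,
taking the new vertices outside $H$. There are $O(\alpha^{8/5}N^2)$ joins, so each vertex is new
$O(\alpha^{8/5}N)$ times. At the end, $b(v)\le\alpha^{3/2}N$ for all $v$.

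It remains to count the pairs touched in the second stage. A vertex $x$ is a center at most $D$ times. Each time it
is one of the other two old vertices, an open arc between $x$ and $H$ is used up. There are at most $2D$ such arcs
at the start of the stage, and another one appears only when $x$ is new. So $O(\alpha N)$ fresh pairs are touched
at $x$. \endpf

The next lemma supplies the blocks. They are cut from the classical quadrangular embedding of the cube \cite{Ri55}.
\begin{lemma}
\label{l32}
Let $\eta>0$, and let $N$ be sufficiently large in terms of $\eta$. Let $G_0$ be a graph of fresh pairs with $N$
vertices and minimum degree at least $(1-5\mu)N$. Then we can add quads that use only pairs of $G_0$, and create no
cycle in any link, so that each vertex lies in at most $\eta N$ unfinished pairs of $G_0$.
\end{lemma}
{\bf Proof:}\,
Fix $m\ge 4$ with $2/(m-1)<\eta$, and let $e_1,\ldots,e_m$ be the standard basis of $\mathbb{Z}_2^m$. For $1\le i<m$,
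turn every square of the $m$-cube with directions $i$ and $i+1$ into the quad
$$
(x,\ x+e_i,\ x+e_i+e_{i+1},\ x+e_{i+1}),
$$
where $x$ is a vertex of even weight in the square. Both choices of $x$ give the same quad. Its arcs in direction $i$
have even tails, and its arcs in direction $i+1$ have odd tails. So no arc is used twice, and all cube edges in
directions $2,\ldots,m-1$ are finished. The diagonals are distinct and are not cube edges. The link of $x$ is the
path through $x+e_1,\ldots,x+e_m$, in one direction or the other.

Discard one quad, and let $F$ consist of all cube edges and the diagonals of the remaining quads. The degrees of $F$
are $2m-1$ and $2m-2$. The quads leave at most four edges of $F$ unfinished at each vertex. The graph $F$ contains
$K_4$, and it is properly $4$-colored by $x\mapsto(\sum_{i\ {\rm odd}}x_i,\sum_{i\ {\rm even}}x_i)$.

By Theorem \ref{t3}, after fewer than $e(F)$ edges are set aside, $G_0$ splits into copies of $F$. Add the quads of
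all these copies. In any link, the paths that come from different copies are disjoint from each other and from the
previous link, so no cycle appears. Each vertex lies in at most $N/(2m-2)$ copies. It therefore lies in at most
$2N/(m-1)+e(F)\le\eta N$ unfinished pairs of $G_0$. \endpf

Fix a sufficiently large integer constant $t$, and put $\beta=1/t$. For $U\subset W$, say that a system is {\em good
for $(W,U)$} if all unfinished pairs lie inside $W$, each vertex of $W$ lies in at most $\beta|W|$ touched pairs
inside $W$, and all pairs inside $U$ are fresh.
\begin{lemma}
\label{l33}
There exists $N_0$ such that the following holds. Let $U'\subset U\subset W$, where $|W|=N\ge N_0$,
$|U|=\lfloor\mu N\rfloor$ and $|U'|\le\mu|U|$. Suppose that a system is good for $(W,U)$, and that no vertex of
$W\setminus U$ has a cycle in its link. Then it can be extended by quads to a system that is good for $(U,U')$, so
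that the link of each vertex of $W\setminus U$ becomes a single cycle and no other link gains a cycle.
\end{lemma}
{\bf Proof:}\,
Put $U^*=U\setminus U'$, so that $|U^*|\ge\mu N/2$. We proceed in four steps.

{\em Step 1: thinning the open arcs.} Apply Lemma \ref{l31} six times, starting with $\alpha=\beta$. As
$(3/2)^6>10$, we obtain $b(v)\le\beta^{10}N$ for all $v$. Each vertex of $W$ now lies in at most
$7\beta^{1/3}N\le|U^*|/100$ touched pairs inside $W$, and all pairs inside $U$ are still fresh.

{\em Step 2: the reserve and the blocks.} Split $W\setminus U$ into $t^3$ classes, each of size at most
$\lceil\beta^3N\rceil$. Let each vertex of $U^*$ choose a $t$-subset of $\{1,\ldots,t^3\}$, uniformly and
independently, and let $Y_i$ be the set of vertices whose subset contains $i$. A vertex lies in $Y_i$ with
probability $\beta^2$. For $i\ne j$, it lies in $Y_i\cap Y_j$ with probability between $\beta^4/2$ and $\beta^4$. By
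Chernoff's bound we can fix an outcome in which, for all $i\ne j$,
$$
\beta^2|U^*|/2\le|Y_i|\le 2\beta^2|U^*|, \qquad \beta^4|U^*|/3\le|Y_i\cap Y_j|\le 2\beta^4|U^*|,
$$
and each vertex of $W$ forms touched pairs with at most a tenth of $Y_i$ and at most a tenth of $Y_i\cap Y_j$.

For every $i$, declare the fresh pairs between class $i$ and $Y_i$ to be {\em reserved}. Each vertex lies in
$O(\beta^2N)$ reserved pairs. The fresh pairs that are neither reserved nor inside $U$ form a graph on $W$ of
minimum degree at least $(1-5\mu)N$. Apply Lemma \ref{l32} to this graph with $\eta=\beta^{10}$.

{\em Step 3: the stray pairs.} Call an unfinished pair {\em stray} if it is neither reserved nor inside $U$. Each
vertex lies in at most $3\beta^{10}N$ stray pairs. We treat them one at a time. For a stray pair $xy$, choose
$i\ne j$ such that each of $x,y$ lies in $U$, in class $i$ or in class $j$. Take new vertices $p,p'\in Y_i\cap Y_j$.
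If $xy$ is fresh, add the quad $(x,p,y,p')$. Otherwise, say $x\to y$ is open, and add $(x,y,p,p')$.

This finishes $xy$ and creates no cycle in any link. The other five pairs of the quad are reserved or inside $U$, so
no new stray pair appears. As long as half of $Y_i\cap Y_j$ is available at each choice, every vertex is new
$O(\beta^6N)$ times, and so $O(\beta^6N)$ fresh pairs are touched at each vertex. In turn, this bound and Step 2
leave half of $Y_i\cap Y_j$ available. Hence all stray pairs can be finished.

{\em Step 4: closing the links.} We treat the vertices of $W\setminus U$ one at a time. Treating a vertex $v$ of
class $i$ will affect only pairs at $v$ and pairs inside $Y_i$, and it will touch at most four pairs inside $Y_i$ at
any one vertex.

Consider the moment when $v$ is treated. We claim that each $y\in Y_i$ lies in $O(\beta^3N)$ touched pairs inside
$Y_i$. Step 3 accounts for $O(\beta^6N)$ of them, and the earlier vertices of class $i$ for at most
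$4\lceil\beta^3N\rceil$. Any other such pair lies inside $Y_i\cap Y_j$ for one of the $t-1$ indices $j\ne i$ with
$y\in Y_j$. This gives at most $2t\beta^4|U^*|$ further pairs, and the claim follows.

All unfinished pairs at $v$ lead to $Y_i$. Write $b=b(v)$ and $f=f(v)$. Then $b=O(\beta^6N)$ and
$f\ge 0.9|Y_i|-O(\beta^6N)$. By (\ref{e1}), $k=(f+b)/2$ is an integer, and $k\ge|Y_i|/3$. By the claim, each vertex
of $Y_i$ lies in at most $k/10$ touched pairs inside $Y_i$.

Set aside $k$ of the $f$ vertices that form a fresh pair with $v$. Regard each of the other $f-k$ as a path with one
vertex. Together with the $b$ paths of the link of $v$, this gives $k$ disjoint paths. Form a digraph on these paths,
with an arc from $P$ to $P'\ne P$ if the last vertex of $P$ and the first vertex of $P'$ form a fresh pair. All its
indegrees and outdegrees are at least $k/2$. By the theorem of Ghouila-Houri \cite{GH}, it has a Hamilton cycle
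$P_1,\ldots,P_k$. Let $P_a$ run from $x_a$ to $y_a$, with indices modulo $k$.

Call a vertex $w$ that was set aside {\em suitable} for $a$ if $wy_a$ and $wx_{a+1}$ are fresh. Each index has at
most $k/5$ unsuitable vertices, and each vertex is unsuitable for at most $k/5$ indices. By Hall's theorem we can
list the vertices set aside as $w_1,\ldots,w_k$, with $w_a$ suitable for $a$. Add the quads
$$
(v,\ y_a,\ w_a,\ x_{a+1}), \qquad a=1,\ldots,k.
$$
The pairs that they use inside $Y_i$ are fresh and distinct, so no vertex of $Y_i$ gains a cycle in its link. All
pairs at $v$ are now finished, and the link of $v$ is a single cycle.

After Step 4, all unfinished pairs lie inside $U$. Each vertex of $U$ lies in at most
$O(\beta^6N)+4t\lceil\beta^3N\rceil\le\beta|U|$ touched pairs inside $U$. Every such pair has an end in $U^*$, so all
pairs inside $U'$ are fresh. \endpf

Repeated use of Lemma \ref{l33} confines the unfinished pairs to a set $U$ of bounded size. We prepare in advance for
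everything that may be left there. A {\em remainder} on $U$ consists of a set of fresh pairs and a set of open arcs,
all on distinct pairs inside $U$, together with a bijection $\rho_u$ for each $u\in U$. This bijection maps the tails
of the open arcs entering $u$ to the heads of the open arcs leaving $u$; it records where the paths of the link of
$u$ start and end. We require that (\ref{e1}) holds on $U$, and that $f(u)>b(u)$ for all $u\in U$.

In the next lemma, systems are taken in a complete graph on an auxiliary vertex set.
\begin{lemma}
\label{l34}
For every remainder on $U$ and every $u_0\in U$, there are two systems of quads, ${\cal A}$ and ${\cal B}$, on a
finite set containing $U$, with the following properties.
\begin{enumerate}
\item[(a)] Inside $U$, the system ${\cal A}$ uses nothing, while ${\cal B}$ uses exactly the open arcs of the
remainder and, as diagonals, its fresh pairs. Every other pair is fresh in both systems, finished in both, or
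half-used in both with the same arc.
\item[(b)] The link of each vertex $v$ in ${\cal A}$ is a nonempty union of paths. So is its link in ${\cal B}$, where
for $v\in U$ we add to the latter all arcs from $x$ to $\rho_v(x)$. By (a), these two unions have the same first
vertices and the same last vertices. Let $\pi_v$ and $\pi'_v$ be the bijections from first to last vertices that
they define.
\item[(c)] The permutation $\pi_v^{-1}\pi'_v$ is even for every $v\ne u_0$.
\end{enumerate}
\end{lemma}
{\bf Proof:}\,
A {\em mixed graph} is a set of arcs and diagonals, called its {\em members}. At a given vertex a member has one of
three {\em kinds}: incoming, outgoing or diagonal. A mixed graph is {\em balanced} if the three kinds are equally
frequent at each vertex. It is {\em simple} if no two members lie on the same pair, and {\em decomposable} if it can
be partitioned into quads.

{\em Balancing.} View the remainder as a mixed graph whose diagonals are its fresh pairs. Form a list in which each
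$u\in U$ appears $(f(u)-b(u))/2$ times. The length of the list is $\frac12\sum(b+f)-\sum b$. This is even, by
(\ref{e1}) and because $\sum f$ is even. Split the list into couples. For each couple $u,u'$ (possibly $u=u'$), take
two additional vertices $z,z'$ and four quads: one with diagonal $uz$, one with diagonal $z'u'$, one with the arc
$z\to z'$ and one with the arc $z'\to z$. The other two vertices of each of these quads are used nowhere else. Let
${\cal A}_0$ be the system of all these quads.

Let $X$ consist of the remainder and all members of the quads of ${\cal A}_0$, with the following changes for each
couple. Each of the diagonals $uz$ and $z'u'$ is replaced by two opposite arcs, and the two arcs on $zz'$ are
replaced by a diagonal. Then $X$ is balanced. The number of arcs plus twice the number of diagonals is divisible by
$8$: this holds for the remainder and for each quad, and the changes preserve it. Hence $X$ has $4k$ arcs and $2k$
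diagonals for some $k$. Let $X'$ be the union of $k$ disjoint quads on additional vertices.

{\em Connecting $X$ to $X'$.} This part adapts the absorbers of \cite{BKLO}. Given a mixed graph $P$, complete each
member to a quad with two additional vertices of its own, and let $\nabla P$ consist of the added members only. Then
$\nabla P$ is simple, $P\cup\nabla P$ is decomposable, and $\nabla P$ is balanced if $P$ is. Put $X_1=\nabla X$,
$X_2=\nabla X_1$, $X'_1=\nabla X'$ and $X'_2=\nabla X'_1$.

In $X_2$, no two vertices of $X$ are adjacent or have a common neighbor. Identifying all of them therefore gives a
simple mixed graph. Up to isomorphism, it depends only on the numbers of arcs and diagonals of $X$. So the same
mixed graph arises from $X'_2$. Let $Z$ be a copy of it on additional vertices, and let $\varphi$ be the natural map
from $X_2$ onto $Z$, which is a bijection on members.

We construct a simple mixed graph $T$ such that $T\cup X_2$ and $T\cup Z$ are both decomposable. For each member $a$
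of $X_2$, take two additional vertices, and use them to complete both $a$ and $\varphi(a)$ to quads, in corresponding
ways. The two quads share the member between the additional vertices. Put all added members in $T$.

Next, at each vertex $v$ of $X_2$, split the members of $X_2$ into triples with one member of each kind. The three
quads on such a triple have six further members at $v$, each quad contributing the two kinds that its original
member lacks. These six split into two triples, each with one member of each kind and one member from each quad.
Complete each of the two triples to a quad by three members among its other ends, and put these in $T$. The same
three members also complete the corresponding triple at $\varphi(v)$ to a quad.

Two members of $X_2$ share at most one vertex, so $T$ is simple. The quads on the members of $X_2$, together with the
quads on the triples at the vertices $\varphi(v)$, partition $T\cup X_2$. The quads on the members of $Z$, together
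with those on the triples at the vertices $v$, partition $T\cup Z$. Construct $T'$ from $X'_2$ and $Z$ in the same
way.

Let ${\cal A}$ consist of ${\cal A}_0$ and the above partitions of
$$
X_1\cup X_2,\qquad T\cup Z,\qquad T'\cup X'_2,\qquad X'_1\cup X'.
$$
Let ${\cal B}$ consist of the above partitions of
$$
X\cup X_1,\qquad X_2\cup T,\qquad Z\cup T',\qquad X'_2\cup X'_1,\qquad X'.
$$
Property (a) follows from the construction. Every vertex lies on a quad of ${\cal A}$; for $u\in U$ this is because
$f(u)>b(u)$. The only pairs with both arcs used in ${\cal A}$ are the pairs $zz'$. They are disjoint, so no link in
${\cal A}$ has a cycle. On a cycle in the link of $v$ in ${\cal B}$, with the added arcs, every vertex would be joined
to $v$ by an arc of $X$. The added arcs alone form no cycle, so some quad of ${\cal B}$ would contain two members of
$X$. There is no such quad, and (b) follows.

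{\em Correcting the signs.} Call $v$ {\em odd} if $\pi_v^{-1}\pi'_v$ is odd. By a {\em trade} we mean two systems that
use the same arcs and diagonals and never use two opposite arcs. Odd vertices of a trade are defined in the same way.
When such structures are glued at vertices without sharing a used pair, the links are united disjointly, and so the
signs multiply.

The nine quads $(a_i,b_j,c_{i+j},d_{i-j})$, $i,j\in\mathbb{Z}_3$, use each pair between two of the four vertex classes
exactly once. Together with their images under the exchange of $b_0$ and $b_1$, they form a trade in which $a_0$ is
odd. Let $r\ge1$ be its number of odd vertices, and take $r+1$ copies of it. For every two copies, except for the
first and the second, identify an odd vertex of one with an odd vertex of the other, using no vertex twice. Any two
copies share at most one vertex, so the result is a trade. It has exactly two odd vertices, one in each of the first
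two copies, and they lie on no common quad.

For each odd vertex $v\ne u_0$ of $({\cal A},{\cal B})$, attach a copy of this last trade by identifying its odd
vertices with $v$ and $u_0$. Add one of its systems to ${\cal A}$ and the other to ${\cal B}$. This preserves (a) and
(b), and it gives (c). \endpf

Finally, we need a classical fact: every even permutation of a finite nonempty set is a product of two cyclic
permutations of the whole set (see \cite{Be}). Thus, for every permutation $\tau$, there is a cyclic permutation
$\gamma$ of the whole set such that $\gamma\tau$ has one cycle if $\tau$ is even, and two cycles if $\tau$ is odd. For
odd $\tau$, apply the fact to the product of $\tau$ and a transposition.

\bigskip
\noindent
{\bf Proof of Theorem \ref{t22}:}\,
Start with the system ${\cal C}$. Its links contain no cycles, and its touched pairs form a graph of maximum degree
at most $11$. Let $U_0=V(G)$, and let $U_1$ be a set of $\lfloor\mu n\rfloor$ vertices inside which all pairs are
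fresh. Choose further sets $U_{i+1}\subset U_i$ with $|U_{i+1}|=\lfloor\mu|U_i|\rfloor$, stopping at the first $\ell$
with $|U_\ell|<N_0$. Put $U=U_\ell$ and $U_{\ell+1}=\emptyset$, and fix $u_0\in U$. By enlarging $N_0$ we may assume
that $|U|\ge10$.

The number of remainders on $U$ is bounded independently of $n$. For each of them take ${\cal A}$ and ${\cal B}$
from Lemma \ref{l34}. Map all their vertices outside $U$ to distinct vertices of $U_0\setminus U_1$, so that these
vertices form fresh pairs with each other and with $U$. Add all the systems ${\cal A}$ to our system.

For each ${\cal A}$ and each of its vertices $v$, choose $\gamma_v$ as above for $\tau=\pi_v^{-1}\pi'_v$. This is a
cyclic order on the paths of the link of $v$ in ${\cal A}$. If $v\notin U$, use joins to connect these paths into one
path, in this order. If $v\in U$, do the same for each ${\cal A}$, connect the resulting paths to each other, and close
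them into one cycle by a last join. Take all new vertices outside $U_1$ and outside the systems ${\cal A}$. A join
only lengthens paths at its two other old vertices, so joins at different centers do not interfere.

Only a bounded number of quads has been added, and no pair inside $U_1$ has been touched. So the system is good for
$(U_0,U_1)$. Each vertex of $U$ has exactly one cycle in its link, and no other link has a cycle. Apply Lemma
\ref{l33} to $U_{i+2}\subset U_{i+1}\subset U_i$ for $i=0,\ldots,\ell-1$. Now all unfinished pairs lie inside $U$, and
the link of each vertex outside $U$ is a single cycle. The link of $u\in U$ consists of its original cycle and some
paths, and $f(u)\ge(1-\beta)|U|-1>b(u)$. By (\ref{e1}), the unfinished pairs and the ends of these paths form a
remainder.

Take the pair $({\cal A},{\cal B})$ of this remainder, and replace ${\cal A}$ by ${\cal B}$. By (a), we obtain a system in
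which every pair is finished. Let $v$ be a vertex of ${\cal A}$. Before the replacement, the paths of ${\cal A}$ lay on
the unique cycle of the link of $v$, in the order $\gamma_v$. The rest of that cycle thus leads from their last
vertices to their first vertices by the map $\gamma_v\pi_v^{-1}$. By (b), the cycles of the new link correspond to
the cycles of $\gamma_v\pi_v^{-1}\pi'_v$. By (c), every link is now a single cycle, except that the link of $u_0$ may
consist of two cycles.

Take a disc for every face, and glue the discs along opposite arcs. The result is a closed orientable $2$-manifold,
possibly disconnected, with one vertex for each cycle of each link. So it has $n'\in\{n,n+1\}$ vertices. The sum of
$b+f$ has dropped from $8q$ to $0$, so there are exactly $q$ quads. Hence there are $q+c$ faces and $2q+\lambda/2$
edges, and the Euler characteristic is $n'-q-\lambda/2+c$. This number is even, so (ii) forces $n'=n$.

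Now draw the two diagonals inside each quad. Every edge of $G$ is drawn exactly once and is crossed at most once,
and the cycles of ${\cal C}$ bound empty discs. The manifold is connected because $G$ is. This is the required
$1$-embedding. \endpf

\section{Concluding remarks and open problems}
\begin{itemize}
\item
Each large value of $R$ is taken by $R/4+O(1)$ values of $h$. Of these, $R/24+O(1)$ are exceptional in Theorem
\ref{t1} if $R$ is even, and at most one is exceptional if $R$ is odd. So Ringel's bound is attained by a proportion
$11/12$ of the surfaces in each orientability class. For odd $R$, the exception occurs exactly when
$8h=(R-3)(R-6)$, which requires $R\equiv 3\pmod 8$.
\item
A $1$-embedding with exactly $4(n-2+h)$ edges is called {\em optimal}. By Theorem \ref{t2}, a large complete graph
$K_n$ has an optimal $1$-embedding in a nonorientable surface if and only if $n\equiv1\pmod 8$. It has one in an
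orientable surface if and only if $n\equiv 9\pmod{16}$.
\item
We have not estimated $h_0$, and the value given by the proof is certainly enormous. Ringel's problem is therefore
still open for finitely many surfaces. Lemma \ref{l21} shows that the conditions of Theorem \ref{t2} are necessary
for all $n\ge4$. It would be interesting to know for which small $n$, if any, they fail to be sufficient.
\item
In Lemma \ref{l33}, the size of the blocks is chosen after $\mu$ and $\beta$. It is thus essential that the degree
condition in Theorem \ref{t3} does not depend on the size of $F$. This is what the passage through fractional
$K_4$-decompositions provides.
\item
Coloring $1$-embedded graphs is closely related to coloring maps with faces of length at most $4$ so that vertices
on a common face get different colors. One may ask for the analogue of Theorem \ref{t1} for faces of length at most
$d$, where $d\ge5$ is fixed. We expect the method to apply, with the parity condition replaced by a condition modulo
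$d-2$, but we have not proved this.
\end{itemize}

\end{document}
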